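\documentclass{article}
\usepackage[a4paper,textwidth=15cm,textheight=21.5cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A short proof of uniform PIC for $\kappa$-solutions\\ asymptotic to the round cylinder}
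\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hebbar's theorem that a $\kappa$-solution of dimension $n\ge4$ with asymptotic shrinker $\sph^{n-1}\times\R$ is uniformly PIC. If it were not, two rescalings would produce a $\kappa$-solution whose least isotropic curvature vanishes identically, and Perelman's reduced volume rules this out. The proof treats compact and noncompact solutions together. It uses no analysis of necks or caps, no classification of ancient solutions or steady solitons, and it does not need the compactness theorem of Li--Zhang.
\end{abstract}

\section{Introduction}
When a solution of Hamilton's Ricci flow \cite{Ham82}
$$
\partial_t g(t)=-2\Ric_{g(t)}
$$
becomes singular, its geometry at the scale of the curvature is described by ancient solutions. Perelman \cite{Per02} singled out the following class of models.

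\begin{definition}
A \emph{$\kappa$-solution} is a nonflat Ricci flow $(M^n,g(t))_{t\le0}$ on a connected manifold, with complete time slices, whose curvature operator is nonnegative and bounded, and which is $\kappa$-noncollapsed at every scale.
\end{definition}

The three-dimensional $\kappa$-solutions were determined by Brendle \cite{Bre20} and Brendle--Daskalopoulos--\v{S}e\v{s}um \cite{BDS21}. Brendle--Naff \cite{BN23} and Brendle--Daskalopoulos--Naff--\v{S}e\v{s}um \cite{BDNS23} extended these results to $n\ge4$ for solutions with uniformly positive isotropic curvature (PIC). Li--Zhang \cite{LZ22} developed a structure theory under a different hypothesis, that an asymptotic shrinker is the round cylinder. Hebbar \cite{Heb26} then showed that this hypothesis implies uniform PIC. Our aim is a simpler proof of that theorem.

\begin{theorem}
\label{thm:main}
If $n\ge4$ and a $\kappa$-solution $(M^n,g(t))_{t\le0}$ has the round cylinder $\sph^{n-1}\times\R$ as an asymptotic shrinker, then $(M^n,g(t))_{t\le0}$ is uniformly $\Lambda$-PIC for some $\Lambda>0$.
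\end{theorem}

In \cite[Theorem~1.2]{Heb26} the conclusion is stated for $t\le b$, for some $b<0$; our argument gives all $t\le0$ at once. As in \cite{Heb26}, a classification follows from \cite{BN23,BDNS23}.

\begin{theorem}
\label{thm:classification}
Up to parabolic rescaling and time translation, a flow as in Theorem~\ref{thm:main} is the shrinking round cylinder, the Bryant soliton, or Perelman's ancient solution on $\sph^n$.
\end{theorem}

Hebbar's proof of Theorem~\ref{thm:main} begins with the noncompact case. It finds Bryant caps at a sequence of early times, using classification results for Type~I solutions and for steady solitons. It then carries the pinching forward by a continuity argument, which uses \cite{BN23} and the compactness, cap-neck and neck stability theorems of \cite{LZ22}. The compact case is deduced from the noncompact classification. In dimension four, Li--Qu--Song--Wu \cite[Section~8.2]{LQSW26} have since derived the estimate in both cases from a maximum principle and the compactness theorem \cite[Theorem~1.3]{LZ22}. Their argument is the closest to ours. The compactness theorem asserts in particular that every limit of rescalings has bounded curvature, and this rests on an analysis of necks at spatial infinity.

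Our observation is that this structure theory can be skipped if the maximum principle is applied \emph{before} any curvature bound is known. If uniform PIC fails, then the least isotropic curvature $\iota$ has a zero on some limit of rescalings, possibly of unbounded curvature. The strong maximum principle is local, so $\iota\equiv0$ on that limit. This condition no longer refers to a basepoint. We may therefore pick new basepoints and rescale again, obtaining a limit with bounded curvature and $\iota\equiv0$. But the reduced volume forces the asymptotic shrinker of such a limit to be the cylinder, where $\iota>0$.

The individual tools are not new. The maximum principle is Hamilton's \cite{Ham86}, and the point selection is the standard one used in \cite{Per02}. The idea of recognizing the cylinder by its density, with the help of a lemma of Yokota \cite{Yok09}, is due to Zhang \cite{Zha17} and Li--Zhang \cite{LZ22}; we give the argument in full. Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes only Theorems~\ref{thm:shrinker}, \ref{thm:precompact}, \ref{thm:yokota}(a) and~\ref{thm:MW} below. None of them involves a cylindrical hypothesis or a pinching estimate, and all four already underlie \cite[Theorem~1.3]{LZ22}.

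\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the quoted results and proves three elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:limits}, and Theorem~\ref{thm:classification} is deduced from it in Section~\ref{sec:classification}.

\section{Preliminaries}
\label{sec:prelim}
All manifolds are connected, and convergence is in the smooth pointed Cheeger--Gromov sense. On a $\kappa$-solution the scalar curvature satisfies $R>0$ and $|\Rm|\le C(n)R$, and Hamilton's Harnack inequality \cite{Ham93} gives $\partial_tR\ge0$.

A \emph{shrinker} is a complete manifold $(\Sigma^n,g)$ with a function $f$ such that $\Ric+\nabla^2f=\frac12g$ and $R+|\nabla f|^2=f$. Its \emph{density} is
$$
\Theta(\Sigma)=\int_\Sigma(4\pi)^{-n/2}e^{-f}\,d\mu_g.
$$
On a $\kappa$-solution, let $\ell_{(p,s)}$ be Perelman's reduced distance based at $(p,s)$. The reduced volume
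$$
V^g_{(p,s)}(\tau)=\int_M(4\pi\tau)^{-n/2}e^{-\ell_{(p,s)}(\cdot,\tau)}\,d\mu_{g(s-\tau)}
$$
is nonincreasing in $\tau$ and invariant under parabolic rescaling. We denote its limit as $\tau\to\infty$ by $\V(p,s)$.

\begin{theorem}[{Perelman \cite[\S11.2]{Per02}; see also \cite[Theorem~3.2]{LZ22}}]
\label{thm:shrinker}
Let $(M,g(t))_{t\le0}$ be a $\kappa$-solution, let $p\in M$, and let $\tau_i\to\infty$. There are points $q_i$ with $\ell_{(p,0)}(q_i,\tau_i)\le n/2$. For any such points, a subsequence of $(M,\tau_i^{-1}g(-\tau_i),q_i)$ converges to a nonflat shrinker $\Sigma$, and $\Theta(\Sigma)=\V(p,0)$.
\end{theorem}

Any such limit is called an \emph{asymptotic shrinker} based at $(p,0)$. The hypothesis of Theorem~\ref{thm:main} is only that the cylinder arises for one basepoint and one sequence.

The next statement is the part of Perelman's compactness argument that holds in every dimension. It makes no claim that the limit has bounded curvature.

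\begin{theorem}[{Perelman \cite[\S11.7]{Per02}; see also \cite[Theorem~3.6]{LZ22}}]
\label{thm:precompact}
Fix $n$ and $\kappa$. Every sequence of pointed $\kappa$-solutions $(M_k^n,g_k(t),x_k)_{t\le0}$ with $R_{g_k}(x_k,0)=1$ has a subsequence converging to a complete Ricci flow $(N,h(t),y)_{t\le0}$. The limit is $\kappa$-noncollapsed at every scale and satisfies $\Rm\ge0$ and $\partial_tR\ge0$.
\end{theorem}

\begin{theorem}[{Yokota \cite[Lemmas~3.1 and~3.2]{Yok09}}]
\label{thm:yokota}
Let $(M,g(t))_{t\le0}$ be a $\kappa$-solution and let $p\in M$. Then
\begin{enumerate}[(a),nosep]
\item $\V(x,s)\ge\V(p,0)$ for all $x\in M$ and $s\le0$;
\item $|\pi_1(M)|\le\V(p,0)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Munteanu--Wang \cite{MW17}; in this form, see \cite[Theorem~3.1]{LN20}}]
\label{thm:MW}
The universal cover of a nonflat shrinker with $\Rm\ge0$ is isometric to $E^m\times\R^{n-m}$, where $2\le m\le n$ and $E$ is a compact symmetric space.
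\end{theorem}

Let $\Theta_m$ be the density of the round shrinker $\sph^m$. Our first lemma is the density comparison from \cite[Section~2]{LZ22}.

\begin{lemma}
\label{lem:density}
We have $2/e=\Theta_2<\Theta_3<\cdots$ and $\Theta(\sph^{n-1}\times\R)=\Theta_{n-1}$. Moreover, let $\Sigma^n$ be a nonflat shrinker with $\Rm\ge0$.
\begin{enumerate}[(a),nosep]
\item If $\Sigma$ is compact, then $\Ric=\frac12g$.
\item If $\Sigma$ is noncompact and $\Theta(\Sigma)\ge\Theta_{n-1}$, then $\Sigma$ is the round cylinder $\sph^{n-1}\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shrinker $\sph^m$ has radius $\sqrt{2(m-1)}$ and $f=m/2$. With $a=(m-1)/2$, Binet's formula for $\log\Gamma$ gives
$$
\Theta_m=\frac{2\sqrt\pi\,(a/e)^{a+1/2}}{\Gamma(a+1)}
=\sqrt{\frac2e}\,\exp\left(-2\int_0^\infty\frac{\arctan(s/a)}{e^{2\pi s}-1}\,ds\right).
$$
This is strictly increasing in $m$, and equals $2/e$ for $m=2$.

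Lift $f$ to the universal cover $E^m\times\R^{n-m}$ of $\Sigma$. On each compact slice $E\times\{z\}$ the function $\Delta_Ef=m/2-R$ is constant, so $f$ is constant there. The shrinker equations now give $\Ric_E=\frac12g_E$ and $f=\frac m2+\frac14|z-z_0|^2$ for some $z_0$. By Bishop's volume comparison,
$$
|\pi_1(\Sigma)|\,\Theta(\Sigma)=(4\pi e)^{-m/2}\Vol(E)\le\Theta_m,
$$
with equality exactly when $E$ is the round sphere. This gives the density of the cylinder. It also shows that $\pi_1(\Sigma)$ is finite, so $\Sigma$ is compact if and only if $m=n$. Part (a) follows. In (b) we have $m\le n-1$, and the inequality forces $m=n-1$, $|\pi_1(\Sigma)|=1$ and $E=\sph^{n-1}$.
\end{proof}

Next we record the standard fact that lower bounds for the reduced volume pass to limits.

\begin{lemma}
\label{lem:semicontinuity}
If pointed $\kappa$-solutions $(M_k,g_k(t),x_k)_{t\le0}$ converge to a $\kappa$-solution $(N,h(t),y)_{t\le0}$, then $V^h_{(y,0)}(\tau)\ge\limsup_kV^{g_k}_{(x_k,0)}(\tau)$ for every $\tau>0$.
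\end{lemma}

\begin{proof}
Fix $A>0$. Consider the minimizing $\mathcal L$-geodesics $\gamma:[0,\tau]\to M_k$ from $x_k$ whose initial vector $v=\lim_{s\to0}\sqrt s\,\gamma'(s)$ satisfies $|v|\le A$, and let $G_k$ be the set of their endpoints. By Perelman's Jacobian comparison \cite[\S7.1]{Per02}, the contribution of $M_k\setminus G_k$ to the reduced volume is at most
$$
\varepsilon(A)=\int_{|v|>A}\pi^{-n/2}e^{-|v|^2}\,dv.
$$
In the parameter $\sqrt s$, the $\mathcal L$-geodesic equation is a regular ODE. Since $h$ has bounded curvature, its $\mathcal L$-geodesics from $y$ all exist on $[0,\tau]$. By continuous dependence, for large $k$ the convergence maps identify the curves $\gamma$ above with curves in a fixed compact subset of $N$, and their $\mathcal L$-lengths for $g_k$ and for $h$ differ by $o(1)$, uniformly in $\gamma$. Hence $\ell^h(\cdot,\tau)\le\ell^{g_k}(\cdot,\tau)+o(1)$ on $G_k$, and
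$$
V^{g_k}_{(x_k,0)}(\tau)\le(1+o(1))\,V^h_{(y,0)}(\tau)+\varepsilon(A).
$$
Let $k\to\infty$ and then $A\to\infty$.
\end{proof}

We turn to isotropic curvature. Our sign convention makes $R_{1212}$ a sectional curvature. For an orthonormal $4$-frame $e=(e_1,\dots,e_4)$, put $\varphi=e_1\wedge e_3+e_4\wedge e_2$ and $\psi=e_1\wedge e_4+e_2\wedge e_3$. By the first Bianchi identity,
\begin{equation}
\label{eq:isotropic}
I(e):=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}=\Rm(\varphi,\varphi)+\Rm(\psi,\psi).
\end{equation}

\begin{definition}
Let $\iota(x,t)$ be the minimum of $I(e)$ over all orthonormal $4$-frames at $(x,t)$. A flow is \emph{uniformly $\Lambda$-PIC} if $\iota\ge4\Lambda|\Rm|>0$ at all points and times.
\end{definition}

The function $\iota$ depends continuously on the curvature tensor and scales like $R$. It is nonnegative when $\Rm\ge0$. On the round cylinder $\iota>0$, because the kernel of $\Rm$ consists of the decomposable forms $\partial_z\wedge v$, whereas $\varphi\wedge\varphi\ne0$.

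The last lemma is a case of Hamilton's strong maximum principle \cite{Ham86}. We include the proof to make clear that it needs no curvature bound.

\begin{lemma}
\label{lem:smp}
Let $(N,h(t))_{t\le0}$ be a Ricci flow with $\Rm\ge0$. If $\iota(y,0)=0$ for some $y\in N$, then $\iota\equiv0$ on $N\times(-\infty,0]$.
\end{lemma}

\begin{proof}
With Uhlenbeck's time derivative $D_t$, we have $(D_t-\Delta)\Rm=2(\Rm^2+\Rm^\#)$. The right side is nonnegative: in an orthonormal eigenbasis $\omega_a$ of $\Rm$, with eigenvalues $\lambda_a\ge0$,
$$
\Rm^\#(\omega,\omega)=\tfrac12\sum_{a,b}\lambda_a\lambda_b\langle[\omega_a,\omega_b],\omega\rangle^2.
$$
Given $(x_1,t_1)$, choose a frame $e$ there with $I(e)=\iota$. Extend it by parallel transport along radial $h(t_1)$-geodesics, and then in time by $D_te_i=0$. At $(x_1,t_1)$ we have $\nabla e_i=\Delta e_i=0$. By \eqref{eq:isotropic}, the smooth function $u=I(e)$ satisfies
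\begin{equation}
\label{eq:barrier}
u\ge\iota\ \text{ near }(x_1,t_1),\qquad u=\iota\ \text{ and }\ (\partial_t-\Delta)u\ge0\ \text{ at }(x_1,t_1).
\end{equation}

Suppose that $\iota(z,s)>0$ for some $z\in N$ and $s<0$. Choose a connected, relatively compact, smooth domain $\Omega$ containing $y$ and $z$. Solve $\partial_tw=\Delta w$ on $\Omega\times[s,0]$ with zero boundary values, starting from a nonzero function in $C_c^\infty(\Omega)$ that lies between $0$ and $\iota(\cdot,s)$. The scalar strong maximum principle gives $w(y,0)>0$. So for small $\varepsilon>0$, the function $\iota-w+\varepsilon(t-s)$ has a negative minimum on $\overline\Omega\times[s,0]$, necessarily at a point $(x_1,t_1)\in\Omega\times(s,0]$. With $u$ as in \eqref{eq:barrier}, the smooth function $F=u-w+\varepsilon(t-s)$ has a local minimum there, whence $(\partial_t-\Delta)F\le0$ at that point. But \eqref{eq:barrier} gives $(\partial_t-\Delta)F\ge\varepsilon$. Thus $\iota=0$ for $t<0$, and by continuity also for $t=0$.
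\end{proof}

\section{Limits of rescaled \texorpdfstring{$\kappa$}{kappa}-solutions}
\label{sec:limits}
Fix a flow $(M^n,g(t))_{t\le0}$ as in Theorem~\ref{thm:main}, with the cylinder as an asymptotic shrinker based at $(p_0,0)$. By monotonicity, Theorems~\ref{thm:yokota}(a) and~\ref{thm:shrinker}, and Lemma~\ref{lem:density},
\begin{equation}
\label{eq:volume}
V^g_{(x,s)}(\tau)\ge\V(p_0,0)=\Theta_{n-1}\qquad\text{for all }x\in M,\ s\le0,\ \tau>0.
\end{equation}

This bound will identify noncompact shrinkers, through Lemma~\ref{lem:density}(b). To exclude compact ones we use the scale-invariant quantity $D=(\max R)\cdot\diam^2$ of a compact Riemannian manifold. By Myers' theorem, an Einstein metric with $R>0$ satisfies
$$
D\le D_n:=n(n-1)\pi^2.
$$
By Lemma~\ref{lem:density}(a), so does every compact nonflat shrinker with $\Rm\ge0$.

\begin{lemma}
\label{lem:diameter}
If $M$ is compact, then $D(g(t))>D_n+1$ for all sufficiently negative $t$.
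\end{lemma}

\begin{proof}
The function $D(g(t))$ is continuous, and it tends to infinity along the sequence of times that produces the cylinder. If the lemma fails, there are therefore $\tau_i\to\infty$ with $D(g(-\tau_i))=D_n+1$. Let $\Sigma$ be an asymptotic shrinker along a subsequence. As $\Sigma$ is nonflat, the maximum scalar curvatures of the metrics $\tau_i^{-1}g(-\tau_i)$ stay away from zero, so their diameters are bounded. Hence $\Sigma$ is compact and $D(\Sigma)=D_n+1$, which is impossible.
\end{proof}

The \emph{normalized rescaling} of a flow $g$ at a point $(x,s)$ with $Q=R(x,s)>0$ is the flow $Q\,g(s+t/Q)$, $t\le0$, with basepoint $x$. Let $\F$ be the set of complete pointed flows that are limits of normalized rescalings of $(M,g(t))$. It has two immediate properties.
\begin{enumerate}[(i)]
\item Every sequence in $\F$ has a subsequence converging to an element of $\F$. This follows from Theorem~\ref{thm:precompact} by a diagonal argument.
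\item If $(N,h(t),y)\in\F$ and $R_h(z,0)>0$, then the normalized rescaling of $h$ at $(z,0)$ lies in $\F$. Indeed, it is the limit obtained by moving the basepoints in $M$ to the images of $z$ under the convergence maps.
\end{enumerate}
An element of $\F$ is a $\kappa$-solution as soon as its curvature is bounded. We need to understand only these elements.

\begin{proposition}
\label{prop:cylinder}
If $(N,h(t),y)\in\F$ has bounded curvature, then every asymptotic shrinker $\Sigma$ of $h$ based at $(y,0)$ is the round cylinder.
\end{proposition}

\begin{proof}
Let $h$ be the limit of the normalized rescalings at $(x_k,t_k)$, and put $Q_k=R(x_k,t_k)$. By Lemma~\ref{lem:semicontinuity} and \eqref{eq:volume},
$$
V^h_{(y,0)}(\tau)\ge\limsup_{k\to\infty}V^g_{(x_k,t_k)}(\tau/Q_k)\ge\Theta_{n-1}\qquad\text{for all }\tau>0.
$$
Thus $\Theta(\Sigma)\ge\Theta_{n-1}$, and by Lemma~\ref{lem:density}(b) it suffices to show that $\Sigma$ is noncompact.

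If $\Sigma$ is compact, then so is $N$, and hence so is $M$. Since $t_k-\tau/Q_k\le-\tau/\sup R_g$ for every $k$, Lemma~\ref{lem:diameter} shows that for all large $\tau$,
$$
D(h(-\tau))=\lim_{k\to\infty}D\bigl(g(t_k-\tau/Q_k)\bigr)\ge D_n+1.
$$
Then $D(\Sigma)\ge D_n+1$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0<|\Rm|\le C(n)R$, it is enough to show that $\iota/R$ has a positive lower bound on $M\times(-\infty,0]$. Suppose not, and take normalized rescalings at points where $\iota/R\to0$. Theorem~\ref{thm:precompact} gives a limit $(N,h(t),y)\in\F$ with $R(y,0)=1$ and $\iota(y,0)=0$. By Lemma~\ref{lem:smp}, $\iota$ vanishes identically on this flow.

For each $j\ge1$ there is a point $y_j\in N$ with
\begin{equation}
\label{eq:picking}
R(y_j,0)\ge1,\qquad R(\cdot,0)\le4R(y_j,0)\ \text{ on }\ B_{h(0)}\bigl(y_j,\,jR(y_j,0)^{-1/2}\bigr).
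\end{equation}
To find it, start at $y$. As long as the current point fails \eqref{eq:picking}, move to a point of the indicated ball where $R$ is more than four times as large. The total distance travelled is at most $j(1+\frac12+\frac14+\cdots)=2j$. Since $R(\cdot,0)$ is bounded on the closed ball of radius $2j$ about $y$, the process stops.

By (ii) and (i), a subsequence of the normalized rescalings of $h$ at $(y_j,0)$ converges to some $(N',h'(t),y')\in\F$, on which $\iota$ again vanishes identically. By \eqref{eq:picking}, $R_{h'}\le4$ at time $0$, and since $\partial_tR\ge0$ the same holds at all earlier times. So $h'$ is a $\kappa$-solution, and Theorem~\ref{thm:shrinker} provides an asymptotic shrinker based at $(y',0)$. Being a limit of rescaled slices of $h'$, this shrinker has $\iota\equiv0$. By Proposition~\ref{prop:cylinder} it is the round cylinder, where $\iota>0$. This is a contradiction.
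\end{proof}

\section{Uniformly PIC \texorpdfstring{$\kappa$}{kappa}-solutions}
\label{sec:classification}
Nonnegative curvature operator implies weakly PIC2, so the following classification applies to $\kappa$-solutions in our sense. It has played no role so far.

\begin{theorem}[\cite{BN23,BDNS23}]
\label{thm:known}
Let $(M^n,g(t))_{t\le0}$, $n\ge4$, be a uniformly PIC $\kappa$-solution. If $M$ is noncompact, the flow is a shrinking round cylinder, a quotient of one, or the Bryant soliton. If $M$ is diffeomorphic to $\sph^n$, the flow is a shrinking round sphere or Perelman's ancient solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The flow is uniformly PIC by Theorem~\ref{thm:main}. By Theorem~\ref{thm:yokota}(b) and Lemma~\ref{lem:density},
$$
|\pi_1(M)|\le\Theta_{n-1}^{-1}<e/2<2,
$$
so $M$ is simply connected. Theorem~\ref{thm:known} therefore settles the noncompact case.

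Suppose that $M$ is compact, and use Lemma~\ref{lem:diameter} to fix $t<0$ with $D(g(t))>D_n$. Then $g(t)$ is not Einstein. By Hamilton's strong maximum principle and the holonomy classification \cite[Chapter~7]{CLN06}, $(M,g(t))$ is a product of compact simply connected factors, each of which is an Einstein symmetric space, is K\"ahler, or has positive curvature operator. There is only one factor, since a frame with $e_1,e_2$ tangent to one factor and $e_3,e_4$ tangent to another has $I(e)=0$. The metric is not K\"ahler, since a frame $(e_1,Je_1,e_3,Je_3)$ would also have $I(e)=0$. Hence $g(t)$ has positive curvature operator, and $M$ is diffeomorphic to $\sph^n$ by B\"ohm--Wilking \cite{BW08}. As $g(t)$ is not round, Theorem~\ref{thm:known} shows that the flow is Perelman's ancient solution.
\end{proof}

\end{document}
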